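\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\cC}{\mathscr C}
\newcommand{\cL}{\mathscr L}
\newcommand{\cP}{\mathscr P}
\newcommand{\mH}{\mathcal H}
\newcommand{\mO}{\mathcal O}
\newcommand{\mR}{\mathcal R}
\newcommand{\mV}{\mathcal V}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\var}{\varepsilon}

\begin{document}
\title[Sharp estimates for the Bergman kernel]{Sharp remainder estimates for the Bergman kernel on symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal growth of the remainders, and the optimal off-diagonal decay, in the expansion of the Bergman kernel of the spin$^c$ Dirac operator, in every Denjoy--Carleman class. For real analytic data we obtain a holomorphic phase, an analytic symbol and an exponentially small error, without assuming that the almost complex structure is integrable.
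\end{abstract}
\maketitle

\section{Introduction}\label{s1}

After the work of Tian \cite{Ti}, Catlin \cite{Ca} and Zelditch \cite{Ze} proved that the Bergman kernel of the powers $L^p$ of a positive holomorphic line bundle has a complete asymptotic expansion on the diagonal. Dai, Liu and Ma \cite{DLM} extended this to the spin$^c$ Dirac operator on a compact symplectic manifold. They also proved an off-diagonal expansion whose remainder decays like $e^{-c\sqrt p\,d(x,x')}$, up to an additive term $O(p^{-\infty})$. Ma and Marinescu \cite{MM15} proved the same decay for the kernel globally. For the renormalized Bochner Laplacian, Kordyukov, Ma and Marinescu \cite{KMM} reduced the additive term to $O(e^{-c\sqrt p})$. Other descriptions modulo $O(p^{-\infty})$ are given in \cite{BU,Ch16}. These works do not control the constants as the order of the expansion grows.

More is known in the K\"ahler case. Christ \cite{C1,C2} showed that the decay away from the diagonal is $e^{-A\sqrt{p\log p}}$ for smooth metrics, optimally, and $e^{-cp}$ for analytic ones. Hezari and Xu \cite{HX} gave upper bounds in the intermediate classes. For analytic metrics, Rouby, Sj\"ostrand and V\~u Ng\d{o}c \cite{RSV} and Deleporte \cite{De} proved that the amplitude is an analytic symbol and that the error is $O(e^{-cp})$; see also \cite{Ch21,DHS}. For Gevrey-$s$ weights, Xiong and Xu \cite{XX} obtained the growth $r!^{2s-1}$ for the coefficients, with the corresponding error, and showed that this exponent is optimal. These proofs rely on holomorphic sections and the $\overline\partial$ operator.

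In this paper we prove estimates of this strength for the spin$^c$ Dirac operator, for arbitrary smooth data, and we show that they are sharp in every regularity class.

We work in the setting of \cite{DLM}. Thus $(X,\omega)$ is a compact symplectic manifold of dimension $2n$, and $(L,\nabla^L)$, $(E,h^E,\nabla^E)$ are Hermitian bundles with Hermitian connections, where $L$ has rank one and $\frac{\I}{2\pi}R^L=\omega$. We fix a Riemannian metric $g$ and an almost complex structure $J$ which preserves $g$ and $\omega$ and satisfies $\omega(\cdot,J\cdot)>0$. We write $\omega=g(\mathbf J\cdot,\cdot)$ and $\bE=\Lambda(T^{*(0,1)}X)\otimes E$. Let $D_p$ be the spin$^c$ Dirac operator on $E_p=\bE\otimes L^p$. Let $P_p(x,x')$ be the kernel, with respect to the Riemannian volume $dv_X$, of the orthogonal projection $P_p$ onto $\operatorname{Ker}D_p$. By \cite[Theorem 1.1]{DLM},
\begin{equation}\label{1.1}
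B_p(x):=P_p(x,x)\sim\sum_{r\ge0}b_r(x)p^{n-r}\quad\text{in }\cC^\infty(X).
\end{equation}

A \emph{weight sequence} is a logarithmically convex sequence $m=(m_k)_{k\ge0}$ with $1=m_0\le m_1$. For such a sequence $m_k$ and $m_k^{1/k}$ are nondecreasing, and $m_jm_k\le m_{j+k}$. We say that the data are \emph{of class $m$} if $X$ is covered by finitely many Darboux charts, with frames of $E$, in which the entries $a$ of $g$, $J$, $h^E$ satisfy
\begin{equation}\label{1.2}
|\partial^\alpha a|\le A^{|\alpha|+1}\alpha!\,m_{|\alpha|}\qquad\text{for all }\alpha,
\end{equation}
and the connection form of $\nabla^E$ satisfies \eqref{1.2} with $m_{|\alpha|+1}$ in place of $m_{|\alpha|}$.

This is no restriction: \emph{any smooth data are of class $m$ for some $m$}. Analytic data are of class $m_k=1$, and Gevrey-$s$ data are of class $m_k=k!^{s-1}$. Indeed, Moser's argument gives Darboux charts of the same regularity, because the flow of an analytic or Gevrey vector field is analytic or Gevrey \cite{Ko}.

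From now on the data are of class $m$, and $p\ge p_0$, where $p_0$ depends only on the data.

\begin{thm}\label{t1}
For every $l\in\bN$ there is $C>0$ such that, for all $k\in\bN$ and $p\ge p_0$,
\begin{equation}\label{1.3}
\Big|B_p-\sum_{r<k}b_rp^{n-r}\Big|_{\cC^l(X)}\le C^{k+1}\,k!\;m_{2k+l}\;p^{n-k}.
\end{equation}
In particular $|b_k|_{\cC^l(X)}\le C^{k+1}k!\,m_{2k+l}$.
\end{thm}

Optimal truncation therefore gives an error $O(e^{-cp})$ for analytic data, and $O(\exp(-cp^{1/(2s-1)}))$ for Gevrey-$s$ data.

To describe the kernel off the diagonal, put
\begin{equation}\label{1.4}
\Theta_p=\max_{k\ge1}\log\frac{(p/k)^{k/2}}{m_k},\qquad
\varphi_p(\varrho)=\min\big(\varrho^2,\sqrt{\Theta_p}\,\varrho\big).
\end{equation}
One always has $\Theta_p/\log p\to\infty$ and $\Theta_p\le p$. If $m_k=k!^{s-1}$ with $s\ge1$, then $\Theta_p\asymp p^{1/(2s-1)}$.

Set $t=p^{-1/2}$. In Section \ref{s2} we attach to each $x_0\in X$ a \emph{centered chart}. It is a Darboux chart $B(0,4\var)\subset\bR^{2n}$ with origin $x_0$, together with unitary frames of $L$ and $\bE$. In this chart the expansion of \cite{DLM} reads
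\begin{equation}\label{1.5}
K_t(Z,Z'):=p^{-n}P_p(tZ,tZ')\sim\sum_{r\ge0}t^r\cP_r(Z,Z').
\end{equation}
Since $x_0$ is arbitrary, we place the second point at the origin.

\begin{thm}\label{t2}
For every $l\in\bN$ there are $C,c>0$ with the following properties. For $p\ge p_0$ and $x,x'\in X$,
\begin{equation}\label{1.6}
|P_p(x,x')|_{\cC^l}\le Cp^{n+l/2}\exp\big(-c\,\varphi_p(\sqrt p\,d(x,x'))\big).
\end{equation}
For all $k\in\bN$, $x_0\in X$, $|\alpha|+|\beta|\le l$ and $|tZ|\le\var$,
\begin{align}
\big|\partial_Z^\alpha\partial_{Z'}^\beta\cP_k(Z,0)\big|&\le C^{k+1}\sqrt{k!}\;m_k\,e^{-c|Z|^2},\label{1.7}\\
\Big|\partial_Z^\alpha\partial_{Z'}^\beta\Big(K_t-\sum_{r<k}t^r\cP_r\Big)(Z,0)\Big|&\le C^{k+1}\sqrt{k!}\;m_k\,t^k\,e^{-c\varphi_p(|Z|)}.\label{1.8}
\end{align}
The estimate \eqref{1.7} holds for all $Z\in\bR^{2n}$.
\end{thm}

Compared with \cite[Theorem 4.18$'$]{DLM} (Theorem 3.18$'$ in the arXiv version), the estimate \eqref{1.8} has an explicit constant, a Gaussian weight for $|Z|^2\le\Theta_p$, and no additive error. At a fixed distance from the diagonal, \eqref{1.6} improves $e^{-c\sqrt p}$ to $e^{-A\sqrt{p\log p}}$, for every $A$, for all smooth data. For Gevrey-$s$ data it gives $\exp(-cp^{s/(2s-1)})$. For analytic data it gives $|P_p(x,x')|\le Cp^ne^{-cp\,d(x,x')^2}$ on all of $X\times X$, and in that case we can say more.

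\begin{thm}\label{t3}
Suppose that the data are real analytic. In each centered chart there are a neighborhood $U\subset\bR^{2n}$ of $0$, constants $C,c,\epsilon>0$, and holomorphic functions $\Phi,a_0,a_1,\dots$ on one complex neighborhood of $\overline U\times\overline U$, such that $|a_j|\le C^{j+1}j!$ and, for $x,x'\in U$ and $p$ large,
\begin{equation}\label{1.9}
\Big|P_p(x,x')-p^ne^{-p\Phi(x,x')}\sum_{j<\epsilon p}a_j(x,x')p^{-j}\Big|\le Ce^{-cp}.
\end{equation}
Moreover $\Phi(x,x)=0$, $\operatorname{Re}\Phi(x,x')\ge c|x-x'|^2$ and $a_j(x,x)=b_j(x)$.
\end{thm}

Finally, the rates in Theorems \ref{t1} and \ref{t2} cannot be improved for any $m$, even on a curve.

\begin{thm}\label{t4}
Let $m$ be any weight sequence, and let $X=\bR^2/\bZ^2$ with its flat K\"ahler structure. The trivial holomorphic line bundle $E$ carries a metric for which the data are of class $m$ and, for some $C,c>0$,
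\[
|b_k(0)|\ge c^{k+1}k!\,m_{2k},\qquad
\big|P_p\big((0,y),(0,0)\big)\big|\ge c\,p\,e^{-C\varphi_p(\sqrt p\,y)}
\]
for all $k\in\bN$, all $y\in[0,\frac12]$ and all large $p$.
\end{thm}

For K\"ahler manifolds and trivial $E$, Theorem \ref{t3} is the result of \cite{RSV,De}, the Gevrey case of Theorem \ref{t1} is essentially that of \cite{XX}, and an estimate of the form \eqref{1.6}, with the same rate in the analytic and Gevrey cases, is due to \cite{C2,HX}. To our knowledge, Theorems \ref{t1}--\ref{t3} are new for non-integrable $J$, already for analytic data. The estimates \eqref{1.3} and \eqref{1.8} for a general $m$, and the matching lower bound for the decay in each class, appear to be new in the K\"ahler case as well. Our example uses the metric of $E$, so we do not claim sharpness when $E$ is flat. We do not treat orbifolds.

We keep from \cite{BL,DLM} the rescaling and the use of high powers of the resolvent, but we replace normal coordinates by Darboux coordinates. The rescaled connection is then exactly that of the model, and each power of $t$ costs one power of $Z$ rather than two. Darboux coordinates play a similar role in Tartakoff's proof of analytic hypoellipticity \cite{Ta}. The $k$-th term of the perturbation series has angular momentum $O(k)$, and on such functions the model resolvent preserves Gaussian weights. This produces the factor $\sqrt{k!}$. The link between angular momentum and Gaussian decay comes from the work of Erd\H os \cite{Er} and Nakamura \cite{Na} on magnetic eigenfunctions. The passage from short to long distances adapts an iteration of Christ \cite{C2}, and our example is modeled on his translation invariant weights \cite{C1}.

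Section \ref{s2} recalls the spectral gap and introduces the centered charts. In Section \ref{s3} we construct a parametrix for the resolvent and prove Theorems \ref{t1} and \ref{t2}. Section \ref{s4} contains the proofs of Theorems \ref{t3} and \ref{t4}.

\section{The spectral gap and Darboux charts}\label{s2}

The letters $C,c$ denote positive constants which may depend on the data and on a fixed number of derivatives. They never depend on $p$, on $x_0$, on the spectral parameter, or on the order of an expansion.

Let $\mu_1,\dots,\mu_n>0$ be the eigenvalues of $-2\pi\I\,\mathbf J$ on $T^{(1,0)}X$. Let $\mu_0>0$ be their infimum over $X$, and put $\tau=\sum_{j\ge1}\mu_j$ and $H_p=t^2D_p^2$. The Lichnerowicz formula and the spectral gap theorem of \cite{MM02} (see also \cite{DLM}) state that
\begin{gather}
H_p=t^2(\nabla^{E_p})^*\nabla^{E_p}-2\omega_d-\tau+t^2\Psi,\label{2.1}\\
\operatorname{Spec}H_p\subset\{0\}\cup[2\mu_0-Ct^2,+\infty[.\label{2.2}
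\end{gather}
Here $\Psi$ is linear in the curvatures of $TX$, $\det T^{(1,0)}X$ and $E$. The Hermitian endomorphism $-\omega_d$ of $\bE$ is algebraic in $g,J,\omega$. It vanishes in degree $0$ and is at least $\mu_0$ in positive degree. Let $\Gamma$ be the positively oriented circle $|\lambda|=\mu_0$, and write $R_\lambda=(\lambda-H_p)^{-1}$. For $p\ge p_0$ and any integer $\nu\ge1$,
\begin{equation}\label{2.3}
P_p=\frac1{2\pi\I}\int_\Gamma\lambda^{\nu-1}R_\lambda^{\nu}\,d\lambda .
\end{equation}

Let $\omega_0$ and $J_0$ be the standard symplectic form and complex structure of $\bR^{2n}=\bC^n$. Given $x_0\in X$, compose a chart of the atlas with an affine symplectic map so that
\[
x_0=0,\qquad J_{x_0}=J_0,\qquad g_{x_0}=\sum_j\frac{2\pi}{\mu_j}|dz_j|^2 .
\]
The linear parts of these maps stay in a compact set, and for $\var$ small every such chart contains $B(0,4\var)$. By the Poincar\'e lemma, $L$ has a unitary frame in which
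\begin{equation}\label{2.4}
\nabla^L=d-\I\pi\,\omega_0(x,\cdot).
\end{equation}
We obtain a unitary frame of $\bE$ by the Gram--Schmidt process. These choices form the centered chart at $x_0$.

Put $x=tZ$. By \eqref{2.4}, $t\nabla^{L^p}_{e_i}$ becomes the operator
\[
\nabla_i=\partial_{Z_i}-\I\pi\,\omega_0(Z,e_i),
\]
which does not depend on $t$. For a word $\gamma$ in the indices $1,\dots,2n$, let $\nabla^\gamma$ be the corresponding product. By \eqref{2.1}, $H_p$ becomes
\begin{equation}\label{2.5}
\cL_t=\sum_{|\gamma|+j\in\{0,2\}}t^jc_{\gamma,j}(tZ)\nabla^\gamma,\qquad
|\partial^\alpha c_{\gamma,j}|\le C^{|\alpha|+1}\alpha!\,m_{|\alpha|+j},
\end{equation}
with second order part $-g^{ij}(tZ)\nabla_i\nabla_j$. To see the bound, note that $c_{\gamma,j}$ is a polynomial, with coefficients analytic in $g,J,h^E$, in derivatives of the data of total order at most $j$. Here the connection form of $E$ counts as one derivative. Since $m_im_j\le m_{i+j}$, the bounds \eqref{1.2} are stable under products and analytic functions, while a derivative shifts the index of $m$ by one.

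At $t=0$ we get the model operator
\begin{equation}\label{2.6}
\cL_0=-\frac2\pi\sum_j\mu_j\Big(\partial_{z_j}-\frac\pi2\overline z_j\Big)\Big(\partial_{\overline z_j}+\frac\pi2z_j\Big)-2\omega_d(x_0).
\end{equation}
Its spectrum lies in $\{0\}\cup[2\mu_0,+\infty[$. Put
\[
\Phi_0(Z,Z')=\frac\pi2\big(|z|^2+|z'|^2-2z\cdot\overline z'\big).
\]
By \cite[Theorem 4.18$'$]{DLM} and the formula for the coefficients given in its proof, \eqref{1.5} holds in $\cC^\infty$ on compact sets, and $e^{\Phi_0}\cP_r$ is a polynomial. This is stated there in normal coordinates and radial frames. After a linear change, these coordinates differ from ours by $O(|x|^2)$, and the frames of $L$ differ by a factor $e^{\I\theta}$ with $\theta=O(|x|^3)$. Taylor's formula therefore transfers the statement to centered charts. Comparing with \eqref{1.1}, we get the identity of formal series
\begin{equation}\label{2.7}
\sum_rt^r\cP_r(Z,Z)=\sum_jt^{2j}b_j(tZ).
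\end{equation}

We now fix Sobolev norms. For $s\in\bN$, let $\|u\|_{H^s_p}^2=\sum_{j\le s}\int_X|(t\nabla^{E_p})^ju|^2p^ndv_X$. On $\bR^{2n}$, let $\mH^s$ be the space with norm $\|u\|_s^2=\sum_{|\gamma|\le s}\|\nabla^\gamma u\|^2_{L^2}$. Negative indices are defined by duality. For each $s$, the two norms are uniformly equivalent on sections supported in $\{|tZ|\le3\var\}$.

Let $d_t=d/t$, and let $B_t(x,\varrho)$ be the balls for this distance. Choose a partition of unity $\{\chi_y\}_{y\in Y_p}$, with $\chi_y$ supported in $B_t(y,1)$ and with derivatives uniformly bounded in the metric $pg$. We can arrange that a ball of radius $\varrho$ contains $O((1+\varrho)^{2n})$ points of $Y_p$.

\begin{lemma}\label{l2.1}
Let $s\in\bZ$ and $\lambda\in\Gamma$.
\begin{enumerate}
\item[(i)] The operators $R_\lambda:H^s_p\to H^{s+2}_p$ and $(\lambda-\cL_0)^{-1}:\mH^s\to\mH^{s+2}$ are uniformly bounded.
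\item[(ii)] If $(\lambda-H_p)u=0$ on $B_t(x,1)$, then $|(t\nabla^{E_p})^ju(x)|$ is bounded both by $C_{j,s}\|u\|_{H^s_p}$ and by $C_j\sup_{B_t(x,1)}|u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
On bounded sets, $\cL_t$ is uniformly elliptic, with scalar principal part and with coefficients bounded in $\cC^\infty$ uniformly in $t$ and $x_0$. Interior regularity gives (ii). Summing the interior estimates over $Y_p$ gives $\|u\|_{H_p^{s+2}}\le C(\|H_pu\|_{H^s_p}+\|u\|_{H^0_p})$ for $s\ge0$. With \eqref{2.2} this proves (i) for $s\ge0$, and for $s\le-2$ by duality. For $s=-1$, use the coercivity of $H_p+C$ on $H^1_p$, which follows from \eqref{2.1}, and the resolvent identity. The proof for $\cL_0$ is the same, since $\cL_0$ commutes with magnetic translations.
\end{proof}

\section{Estimates on the Bergman kernel}\label{s3}

In Section \ref{s3.1} we expand $\cL_t$ in $t$. Section \ref{s3.2} contains the weighted estimates for $\cL_0$, which we use in Section \ref{s3.3} to construct a parametrix. In Section \ref{s3.4} we deduce the decay of the true resolvent, and in Section \ref{s3.5} we prove Theorems \ref{t1} and \ref{t2}. Throughout, $l$ is fixed and $\nu=n+l+1$.

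\subsection{Taylor expansion of the rescaled operator}\label{s3.1}

Let $\langle Z\rangle=(1+|Z|^2)^{1/2}$. A matrix valued function $F$ is said to have \emph{size $(j,M)$} if $|\partial^\sigma F|\le M\langle Z\rangle^j$ on $\bR^{2n}$ for all $|\sigma|\le\nu$. An operator $\sum_{|\gamma|\le2}F_\gamma\nabla^\gamma$ has size $(j,M)$ if its coefficients do.

Fix a smooth function $\chi$ equal to $1$ on $B(0,2\var)$ and supported in $B(0,3\var)$, and let $\chi_t(Z)=\chi(tZ)$. Let $\sum_rt^r\mO_r$ be the Taylor series of $\cL_t$. Then $\mO_0=\cL_0$, and the coefficients of $\mO_r$ are polynomials of degree at most $r$. For $k\ge1$ define $\mR_k$ by
\begin{equation}\label{3.1}
(\lambda-\cL_t)\circ\chi_t=\lambda-\sum_{r<k}t^r\mO_r+\mR_k .
\end{equation}

\begin{lemma}\label{l3.1}
The operator $\mO_k$ has size $(k,C^{k+1}m_k)$. Both $\mR_k$ and $1-\chi_t$ have size $(k,C^{k+1}m_kt^k)$.
\end{lemma}

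\begin{proof}
The first claim follows from \eqref{2.5}. Suppose $|tZ|<2\var$, and consider the $\sigma$-th derivative of the contribution of $t^jc_{\gamma,j}(tZ)$ to $\mR_k$. If $j+|\sigma|\le k$, it is $t^{j+|\sigma|}$ times a Taylor remainder of order $k-j-|\sigma|$ of $\partial^\sigma c_{\gamma,j}$. This remainder involves the derivatives of $c_{\gamma,j}$ of order $k-j$, so we get the bound $C^{k+1}m_kt^k\langle Z\rangle^k$. If $j+|\sigma|>k$, the Taylor polynomial does not contribute, and we get $Ct^{j+|\sigma|}\le Ct^k$.

If $|tZ|\ge\var$, we estimate each term of \eqref{3.1} separately. The coefficients on the left are bounded together with their derivatives, and $(t\langle Z\rangle)^r\le\var^{r-k}(t\langle Z\rangle)^k$ for $r\le k$. The same remark applies to $1-\chi_t$.
\end{proof}

\subsection{Gaussian estimates for the model resolvent}\label{s3.2}

Let $(U_\theta u)(Z)=u(e^{\theta J_0}Z)$. These rotations are unitary on each $\mH^s$, and they commute with $\cL_0$ by \eqref{2.6}. Let $\mV_N$ be the space of distributions $u$ for which $\theta\mapsto U_\theta u$ is a trigonometric polynomial of degree at most $N$. The Fourier projection $\Pi_N$ onto $\mV_N$ is orthogonal in each $\mH^s$. Radial functions and $(\lambda-\cL_0)^{-1}$ preserve $\mV_N$, while $Z_i$ and $\nabla_i$ map $\mV_N$ into $\mV_{N+1}$.

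\begin{lemma}\label{l3.2}
If $N\ge1$ and $u\in\mV_{2N}\cap\mH^1$, then $\big\|\mathbf 1_{\{|Z|^2\ge N\}}|Z|\,u\big\|_0\le\|u\|_1$.
\end{lemma}

\begin{proof}
Let $\partial_\theta$ be the generator of $U_\theta$. Then $\nabla_{J_0Z}=\partial_\theta-\I\pi|Z|^2$. The operator $\partial_\theta$ commutes with radial functions and has norm at most $2N$ on $\mV_{2N}\cap L^2$. Taking $L^2$ norms on an annulus $N\le|Z|^2\le R^2$, we find
\[
\pi\big\||Z|u\big\|\le\|\nabla u\|+2N\big\||Z|^{-1}u\big\|\le\|\nabla u\|+2\big\||Z|u\big\|.
\]
Since $\pi-2>1$, the lemma follows as $R\to\infty$.
\end{proof}

Fix a smooth convex function $h$ on $[0,+\infty[$ with $h=0$ on $[0,1]$ and $h(v)=v-2$ for $v\ge3$. For a small $\eta>0$ and integers $N\ge1$ and $0\le r\le\eta N$, put
\begin{equation}\label{3.2}
\begin{gathered}
\rho^2=N+Nh(|Z|^2/N),\qquad \phi_r=\eta Nh(|Z|^2/N)-r\log\rho,\\
\|u\|_{s,r}=\|e^{\phi_r}u\|_s .
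\end{gathered}
\end{equation}
The weight $\phi_r$ is constant on the ball $|Z|^2\le N$, where Lemma \ref{l3.2} gives no information.

\begin{prop}\label{p3.3}
There are $\eta\in\,]0,\frac1{10}[$ and $C>0$ such that the following holds for $N\ge\nu+2$, $0\le r\le\eta N$ and $\lambda\in\Gamma$.
\begin{enumerate}
\item[(i)] If $u\in\mV_N$, $-\nu\le s\le\nu-2$ and $|\gamma|\le2$, then
\[
\|\nabla^\gamma u\|_{s,r}\le C\|u\|_{s+2,r},\qquad\|(\lambda-\cL_0)^{-1}u\|_{s+2,r}\le C\|u\|_{s,r}.
\]
\item[(ii)] If $|s|\le\nu$, $F$ has size $(j,M)$ and $r+j\le\eta N$, then for any $u$,
\[
\|Fu\|_{s,r+j}\le C^{j+1}M\|u\|_{s,r},\qquad\|e^{\eta|Z|^2/4}u\|_s\le Ce^{\eta N}N^{r/2}\|u\|_{s,r}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By the Leibniz rule and duality, multiplication by a function has norm at most $C$ times its $\cC^\nu$ norm on $\mH^s$, for $|s|\le\nu$. With $h$ and $h'$ evaluated at $|Z|^2/N$, we have
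\[
f_i:=\partial_i\phi_r=\Big(2\eta-\frac{r}{N(1+h)}\Big)h'Z_i .
\]
Thus $f_i$ is the product of $Z_i$ and a radial function, and
\begin{equation}\label{3.3}
|\partial^\sigma f_i|\le C_\sigma\eta\,|Z|\,\mathbf 1_{\{|Z|^2\ge N\}}.
\end{equation}

For (ii), note that $\rho\ge c\langle Z\rangle$ and that the derivatives of $\log\rho$ of positive order are uniformly bounded. Hence $|F\rho^{-j}|_{\cC^\nu}\le C^{j+1}M$, which is the first inequality. Next, $\rho^r\le N^{r/2}e^{\eta Nh/2}$ and $Nh\ge|Z|^2-2N$, so
\[
e^{-\phi_r}\le N^{r/2}e^{\eta N}e^{-\eta|Z|^2/2}.
\]
With \eqref{3.3}, this gives $|e^{\eta|Z|^2/4-\phi_r}|_{\cC^\nu}\le Ce^{\eta N}N^{r/2}$, which is the second inequality.

For (i), we first show that, with $C$ independent of $\eta$,
\begin{equation}\label{3.4}
\|f_iu\|_s\le C\eta\|u\|_{s+1}\qquad\text{for }u\in\mV_{N+1},\ -\nu\le s\le\nu-1 .
\end{equation}
If $s\ge0$, this holds even for $u\in\mV_{N+2}$. Indeed, expand the derivatives of $f_iu$ by the Leibniz rule, use \eqref{3.3}, and apply Lemma \ref{l3.2} to $\nabla^\gamma u\in\mV_{N+2+\nu}\subset\mV_{2N}$. If $s<0$ and $v$ is a test function, then $f_iu\in\mV_{N+2}$, and the previous case gives
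\[
|\langle f_iu,v\rangle|=|\langle u,f_i\Pi_{N+2}v\rangle|\le\|u\|_{s+1}\|f_i\Pi_{N+2}v\|_{-s-1}\le C\eta\|u\|_{s+1}\|v\|_{-s}.
\]
This proves \eqref{3.4}.

Since $e^{\phi_r}\nabla_ie^{-\phi_r}=\nabla_i-f_i$, the first inequality of (i) follows from \eqref{3.4}. So does the fact that
\[
e^{\phi_r}\cL_0e^{-\phi_r}-\cL_0=g^{ij}(0)\big(\nabla_i\circ f_j+f_i\nabla_j-f_if_j\big)
\]
has norm at most $C\eta$ from $\mH^{s+2}\cap\mV_N$ to $\mH^s$. This operator commutes with rotations. For $\eta$ small, Lemma \ref{l2.1} and a Neumann series show that
\[
e^{\phi_r}(\lambda-\cL_0)e^{-\phi_r}:\mH^{s+2}\cap\mV_N\to\mH^s\cap\mV_N
\]
has a uniformly bounded inverse. Let $v$ be the preimage of $e^{\phi_r}u$. Then $e^{-\phi_r}v$ lies in $\mH^{s+2}$ and is mapped to $u$ by $\lambda-\cL_0$. It therefore equals $(\lambda-\cL_0)^{-1}u$, and the proof is complete.
\end{proof}

\subsection{A parametrix for the powers of the resolvent}\label{s3.3}

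Let $f=\partial^\beta\delta_0\otimes\xi$, where $|\beta|\le l$ and $\xi\in\bE_{x_0}$ is a unit vector. Then $f\in\mH^{-\nu}\cap\mV_l$. Put $w^{(0)}_0=f$ and $w_r^{(0)}=0$ for $r\ge1$. For $1\le i\le\nu$, define inductively
\begin{equation}\label{3.5}
w^{(i)}_r=(\lambda-\cL_0)^{-1}\Big(w_r^{(i-1)}+\sum_{j=1}^r\mO_jw^{(i)}_{r-j}\Big).
\end{equation}
Thus $\sum_rt^rw_r^{(i)}$ is the formal series of $R_\lambda^if$. For $k\ge1$, put
\[
v^{(i)}=\chi_t\sum_{r<k}t^rw_r^{(i)},\qquad e^{(i)}=(\lambda-\cL_t)v^{(i)}-v^{(i-1)} .
\]
These are supported in $\{|tZ|\le3\var\}$, so we may regard them as distributional sections of $E_p$ on $X$. Note that $v^{(0)}=f$.

\begin{prop}\label{p3.4}
The distributions \eqref{3.5} are well defined. With the convention $0^0=1$, we have for all $r\ge0$, $k\ge1$ and $1\le i\le\nu$,
\begin{align}
\|e^{\eta|Z|^2/4}w_r^{(i)}\|_{2i-\nu}&\le C^{r+1}r^{r/2}m_r,\label{3.6}\\
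\|e^{\eta|Z|^2/4}e^{(i)}\|_{2i-2-\nu}&\le C^{k+1}k^{k/2}m_kt^k.\label{3.7}
\end{align}
\end{prop}

\begin{proof}
Fix $k\ge0$ and take $N=\lceil(k+\nu)/\eta\rceil$. The operator $\mO_j$ maps $\mV_a$ into $\mV_{a+j+2}$ for every $a$. By induction, $w_r^{(i)}\in\mV_{l+3r}\subset\mV_N$ for $r\le k$.

Put $x^{(i)}_r=\|w_r^{(i)}\|_{2i-\nu,r}$. Since $\phi_0=0$ near the origin, $x_0^{(0)}\le C_0$. By Lemma \ref{l3.1} and Proposition \ref{p3.3},
\[
x_r^{(i)}\le C_0\Big(x_r^{(i-1)}+\sum_{j=1}^rC_0^jm_jx^{(i)}_{r-j}\Big)\qquad(r\le k),
\]
where $C_0$ does not depend on $k$. Choose $B$ so that $C_0\sum_{j\ge1}(C_0/B)^j\le\frac12$. Using $m_jm_{r-j}\le m_r$, we obtain by induction on $i$ and $r$ that
\begin{equation}\label{3.8}
x_r^{(i)}\le(2C_0)^{i+1}B^rm_r .
\end{equation}
Now $e^{\eta N}N^{k/2}\le C^{k+1}k^{k/2}$. Taking $r=k$ and using Proposition \ref{p3.3}(ii), we get \eqref{3.6}.

Apply \eqref{3.1}, with $k-r$ in place of $k$, to $w_r^{(i)}$. Summing over $r<k$ and using \eqref{3.5}, we find
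\[
e^{(i)}=\sum_{r<k}t^r\Big(\mR_{k-r}w_r^{(i)}+(1-\chi_t)w_r^{(i-1)}\Big).
\]
By Lemma \ref{l3.1}, Proposition \ref{p3.3} and \eqref{3.8}, the norm $\|\cdot\|_{2i-2-\nu,k}$ of the $r$-th term is at most $C^{k+1}m_{k-r}m_rt^k\le C^{k+1}m_kt^k$. Proposition \ref{p3.3}(ii) now gives \eqref{3.7}.
\end{proof}

\subsection{Decay of the resolvent}\label{s3.4}

We first choose the order of truncation.

\begin{lemma}\label{l3.5}
Let $C_1\ge1$. There is $c>0$ such that for every large $p$ one can find $k\ge1$ with
\[
(C_1t\sqrt r)^rm_r\le2^{-r}\quad(r\le k),\qquad(C_1t\sqrt k)^km_k\le e^{-c\Theta_p}.
\]
\end{lemma}

\begin{proof}
Let $k_*$ realize the maximum in \eqref{1.4}. Since $\Theta_p/\log p\to\infty$, we have $k_*\to\infty$. Take $k=\lfloor k_*/4C_1^2\rfloor$, so that $k\ge k_*/8C_1^2$ for $p$ large. For $1\le r\le k$,
\[
C_1t\sqrt r\,m_r^{1/r}\le\tfrac12t\sqrt{k_*}\,m_{k_*}^{1/k_*}=\tfrac12e^{-\Theta_p/k_*}.
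\]
Both inequalities follow.
\end{proof}

\begin{prop}\label{p3.6}
There are $C_2,C,c>0$ with the following property. If $\lambda\in\Gamma$, $1\le R\le\sqrt{\Theta_p}$ and $(\lambda-H_p)u=0$ on $B_t(x_0,C_2R)$, then
\begin{equation}\label{3.9}
|u(x_0)|\le Ce^{-cR^2}\sup_{B_t(x_0,C_2R)}|u| .
\end{equation}
\end{prop}

\begin{proof}
Use Proposition \ref{p3.4} with $l=0$, with $\overline\lambda$ in place of $\lambda$, and with $k$ given by Lemma \ref{l3.5}. Then $v=v^{(1)}$ and $e=e^{(1)}$ satisfy
\[
\|e^{\eta|Z|^2/4}v\|_{2-\nu}\le C,\qquad\|e^{\eta|Z|^2/4}e\|_{-\nu}\le Ce^{-c\Theta_p}.
\]
Let $\psi_R(Z)=\psi(Z/R)$, where $\psi$ is smooth, equal to $1$ for $|Z|\le1$ and supported in $|Z|\le2$. We have
\[
(\overline\lambda-H_p)(\psi_Rv)=\delta_0\otimes\xi+\psi_Re-[H_p,\psi_R]v .
\]
For $C_2$ large, all points within distance $3$ of the support of $\psi_R\chi_t$ lie in $B_t(x_0,C_2R)$. Since $H_p$ is self-adjoint, the left side pairs to zero with $u$.

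We estimate the pairing of $u$ with the last two terms by means of the partition $\{\chi_y\}$. On each piece, Lemma \ref{l2.1}(ii) bounds the derivatives of $u$ by $C\sup|u|$, and the Gaussian weight makes the sum over $y$ converge. The commutator is a first order operator in $\nabla$, with uniformly smooth coefficients supported in $|Z|\ge R$. Hence
\[
|\langle u(x_0),\xi\rangle|\le C\big(e^{-c\Theta_p}+e^{-cR^2}\big)\sup_{B_t(x_0,C_2R)}|u| .
\]
As $R^2\le\Theta_p$, this proves \eqref{3.9}.
\end{proof}

For $x_0\in X$, $s\in\bZ$ and $c>0$, set
\[
[u]_{s,c}=\max_{y\in Y_p}e^{c\varphi_p(d_t(y,x_0))}\|\chi_yu\|_{H_p^s}.
\]

\begin{prop}\label{p3.7}
For all $s\in\bZ$ and $c>0$ there are $C,c'>0$ such that $[R_\lambda u]_{s+2,c'}\le C[u]_{s,c}$ for $\lambda\in\Gamma$ and $p\ge p_0$.
\end{prop}

\begin{proof}
Fix $y\in Y_p$. For $\varrho\ge2$, let $M(\varrho)$ be the supremum of $|R_\lambda\chi_yu|$ on $\{x:d_t(x,y)\ge\varrho\}$, with $\sup\emptyset=0$. By Lemma \ref{l2.1}, $M(2)\le C\|\chi_yu\|_{H^s_p}$. By Proposition \ref{p3.6}, for some $c_1>0$,
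\[
M(\varrho+C_2R)\le Ce^{-c_1R^2}M(\varrho)\qquad\big(\varrho\ge2,\ 1\le R\le\sqrt{\Theta_p}\big).
\]
For distances up to $2+C_2\sqrt{\Theta_p}$ we apply this once. For larger distances we iterate it with $R=\sqrt{\Theta_p}$, having chosen $p_0$ so that $Ce^{-c_1\Theta_p}\le e^{-c_1\Theta_p/2}$. In both cases $M(\varrho)\le Ce^{-c_2\varphi_p(\varrho)}M(2)$.

Now use Lemma \ref{l2.1}(ii) when $d_t(y',y)\ge5$, and Lemma \ref{l2.1}(i) otherwise. We get
\[
\|\chi_{y'}R_\lambda\chi_yu\|_{H_p^{s+2}}\le Ce^{-c_3\varphi_p(d_t(y',y))}\|\chi_yu\|_{H^s_p}.
\]
It remains to sum over $y$. This is possible because $\varphi_p(a+b)\le4\varphi_p(a)+4\varphi_p(b)$, because $\varphi_p(a)\ge a$ for $a\ge1$, and because $Y_p$ has polynomial growth.
\end{proof}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}\label{s3.5}

We begin with Theorem \ref{t2}. By the definition of $e^{(i)}$,
\[
v^{(\nu)}-R_\lambda^\nu f=\sum_{i=1}^\nu R_\lambda^{\nu-i+1}e^{(i)} .
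\]
In the chart, $d_t(tZ,x_0)\asymp|Z|$. Since $\varphi_p(\varrho)\le\varrho^2$, \eqref{3.7} gives $[e^{(i)}]_{2i-2-\nu,c}\le C^{k+1}\sqrt{k!}\,m_kt^k$. We apply Proposition \ref{p3.7} at most $\nu$ times, and then use \eqref{2.3}. This yields
\begin{equation}\label{3.10}
\Big[P_pf-\chi_t\sum_{r<k}t^rW_r\Big]_{\nu,c}\le C^{k+1}\sqrt{k!}\,m_kt^k,
\end{equation}
where $W_r=\frac1{2\pi\I}\int_\Gamma\lambda^{\nu-1}w_r^{(\nu)}d\lambda$. For $k=0$, \eqref{3.10} follows directly from Proposition \ref{p3.7}, because $[f]_{-\nu,c}\le C$. By \eqref{3.6}, we also have $\|e^{\eta|Z|^2/4}W_r\|_\nu\le C^{r+1}\sqrt{r!}\,m_r$.

Since $\nu>n+l$, the Sobolev inequality on unit balls turns these into pointwise bounds for the covariant derivatives of order at most $l$. Passing from $\nabla^\alpha$ to $\partial_Z^\alpha$ costs a factor $C\langle Z\rangle^l$, which we absorb by decreasing $c$.

Write $dv_X=\kappa(x)dx$ in the chart. Then
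\[
\partial_{Z'}^\beta\big|_{Z'=0}\,p^{-n}P_p(\cdot,tZ')\xi=P_p\big(\kappa(t\,\cdot)^{-1}(-\partial)^\beta\delta_0\otimes\xi\big).
\]
The distribution on the right equals $\sum_{j\le l}t^jf_j$. Each $f_j$ is a combination, with bounded coefficients independent of $t$, of distributions $f$ of the type treated above. We apply \eqref{3.10} to $f_j$, with $\max(k-j,0)$ in place of $k$.

For $k=0$ this gives \eqref{1.6}. For general $k$ it gives an expansion of $\partial_Z^\alpha\partial_{Z'}^\beta K_t(Z,0)$ whose coefficients and remainders satisfy the bounds \eqref{1.7} and \eqref{1.8}. By uniqueness of asymptotic expansions, these coefficients are those of \eqref{1.5}. Theorem \ref{t2} is proved.

For Theorem \ref{t1}, let $|\sigma|\le l$. We have $K_t(Z,Z)=p^{-n}B_p(tZ)$. Use \eqref{1.8} for the derivative $(\partial_Z+\partial_{Z'})^\sigma$ at $Z=0$, with $2k+|\sigma|$ in place of $k$. By \eqref{2.7}, this reads
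\[
t^{|\sigma|}\Big|\partial^\sigma\Big(p^{-n}B_p-\sum_{r<k}b_rp^{-r}\Big)(0)\Big|\le C^{k+1}\sqrt{(2k+l)!}\;m_{2k+l}\,t^{2k+|\sigma|}.
\]
Since $\sqrt{(2k+l)!}\le C^{k+1}k!$ and $x_0$ is arbitrary, we obtain \eqref{1.3}. Multiplying by $p^{k-n}$ and letting $p\to\infty$ gives the bound on $b_k$. \qed

\begin{rem}
Besides the existence of the expansions, we used only that $H_p$ is self-adjoint of the form \eqref{2.1}, and that $\Gamma$ stays away from the spectra of $H_p$ and $\cL_0$. Theorems \ref{t1} and \ref{t2} therefore also hold for the generalized Bergman kernel of the renormalized Bochner Laplacian \cite{MM08}.
\end{rem}

\section{Applications}\label{s4}

In Section \ref{s4.1} we resum the series \eqref{1.5} for analytic data. In Section \ref{s4.2} we compute the kernel in an example.

\subsection{The analytic case}\label{s4.1}

Here $m_k=1$. We fix a centered chart and extend $g$ holomorphically to a neighborhood of $0$ in $\bC^{2n}$. The phase will be the generating function of a complex canonical relation, of the kind that underlies the Szeg\H o projectors of \cite{BG}.

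\begin{lemma}\label{l4.1}
There is a holomorphic function $\Phi$ near $(0,0)\in\bC^{2n}\times\bC^{2n}$ such that, with $\zeta=d_x\Phi+\I\pi\omega_0(x,\cdot)$,
\begin{equation}\label{4.1}
g^{ij}(x)\zeta_i\zeta_j=0,\quad\Phi(x,x)=0,\quad\zeta(x,x)=0,\quad\overline{\Phi(x,x')}=\Phi(\overline x',\overline x).
\end{equation}
Regard $e^{-\Phi}$ as a section of $L\boxtimes L^*$. Then \eqref{4.1} also holds in the chart centered at any nearby real point, and in that chart $\Phi=\Phi_0+O(|x|^3+|x'|^3)$.
\end{lemma}

\begin{proof}
On the complex cotangent space, with coordinates $(x,\xi)$, put $\zeta=\xi+\I\pi\omega_0(x,\cdot)$ and $q=\frac12g^{ij}(x)\zeta_i\zeta_j$. Hamilton's equations, in real time, are
\begin{equation}\label{4.2}
\dot x=g^{-1}\zeta,\qquad\dot\zeta=2\pi\I\,\omega_0(\dot x,\cdot)-\tfrac12\zeta_i\zeta_j\,dg^{ij}.
\end{equation}
Every point $x=y$, $\zeta=0$ is stationary. At $y=0$, the linearized equation for $v=\dot x$ is $\dot v=2\pi\I\,\mathbf Jv$. Its eigenvalues are $\mu_j$ on $T^{(0,1)}X$ and $-\mu_j$ on $T^{(1,0)}X$.

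We apply the strong stable manifold theorem, that is, the contraction principle with holomorphic parameters in a space of exponentially decaying curves. For complex $y$ near $0$, the orbits that tend exponentially to $(y,0)$ in negative (resp.\ positive) time form a complex $n$-dimensional manifold $W^+(y)$ (resp.\ $W^-(y)$). These manifolds depend holomorphically on $y$, and the derivatives of the orbits with respect to the parameters also converge exponentially. Since $q$ is conserved, it vanishes on $W^\pm(y)$.

Let $x$ and $x'$ be the projections of a point of $W^+(y)$ and of a point of $W^-(y)$. To first order, $x=y+u^+$ and $x'=y+u^-$, with $u^+\in T^{(0,1)}X$ and $u^-\in T^{(1,0)}X$. By the inverse function theorem, $(x,x')$ determines $y$ and the two points $(x,\xi)\in W^+(y)$ and $(x',\xi')\in W^-(y)$ holomorphically.

Define $\Phi(x,x')=\int\xi\,dx$, where the path follows the orbit from $(x',\xi')$ to the stationary point, and then the orbit from the stationary point to $(x,\xi)$. For a family of orbits in $\{q=0\}$, the variation of $\int\xi\,dx$ consists of boundary terms only. The two terms at the stationary point cancel, so $d\Phi=\xi\,dx-\xi'dx'$. For $x=x'$ both orbits are constant. This gives the first three identities in \eqref{4.1}. The map $(x,\xi)\mapsto(\overline x,-\overline\xi)$ sends orbits to orbits with time reversed, and this gives the fourth.

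The system \eqref{4.2} is invariant under affine symplectic maps, and $\xi\,dx$ is the sum of $\zeta\,dx$ and the connection form \eqref{2.4}. Hence $e^{-\Phi}$ transforms as a section of $L\boxtimes L^*$. In a centered chart we have, to first order, $u^+=(x-x')^{(0,1)}$ and
\[
\zeta=2\pi\I\,\omega_0(u^+,\cdot)=\pi\sum_j(\overline z_j-\overline z_j')\,dz_j .
\]
This equals $d_x\Phi_0+\I\pi\omega_0(x,\cdot)$. As $\Phi$ and $\Phi_0$ both vanish on the diagonal, they agree to second order.
\end{proof}

In particular $\operatorname{Re}\Phi\ge c|x-x'|^2$ for real $x,x'$ near $0$. We now work in the chart centered at an arbitrary real point $x_0$ near $0$. Define polynomials $A_r$ by the identity of formal series
\begin{equation}\label{4.3}
\sum_rt^rA_r(Z,Z')=e^{\Phi(tZ,tZ')/t^2}\sum_rt^r\cP_r(Z,Z').
\end{equation}

\begin{lemma}\label{l4.2}
The homogeneous components of $A_r$ have degrees in $r-2\bN$.
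\end{lemma}

\begin{proof}
Give the monomial $t^rZ^\alpha Z'^\beta$ the weight $|\alpha|+|\beta|-r$. Conjugation by the exponential in \eqref{4.3} turns $\nabla_i$ into $\partial_{Z_i}-t^{-1}\zeta_i(tZ,tZ')$, whose two terms have weights $-1$ and $1$. By \eqref{2.5}, the terms of the conjugate of $\cL_t$ have weights $2$, $0$ and $-2$. The part of weight $2$ is $-t^{-2}g^{ij}\zeta_i\zeta_j$, which vanishes. Since $H_pP_p=0$, the conjugate of $\cL_t$ annihilates $\sum_rt^rA_r$. By \eqref{2.6}, its value at $t=0$ is
\[
\mathcal E-\frac2\pi\sum_j\mu_j\partial_{z_j}\partial_{\overline z_j},\qquad
\mathcal E=2\sum_j\mu_j(\overline z_j-\overline z_j')\partial_{\overline z_j}-2\omega_d(x_0).
\]

Suppose that the lemma holds below $r$ and fails for $r$. Let $F\neq0$ be the component of $A_r$ of largest degree $d\notin r-2\bN$. Then $A_r$ has no component of degree $d+2$. Taking the part of degree $d$ in the coefficient of $t^r$, we get $\mathcal EF=0$.

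Write $F$ as a polynomial in $z$, $\overline z-\overline z'$, $z'$, $\overline z'$. The two terms of $\mathcal E$ are then simultaneously diagonal, with nonnegative eigenvalues. Hence $F$ does not depend on $\overline z$. As $P_p$ is self-adjoint, \eqref{4.1} gives $F(Z,Z')^*=F(Z',Z)$, so $F$ does not depend on $z'$ either. Thus $F$ is a polynomial in $(z,\overline z')$, and it is determined by $F(Z,Z)$. But $F(Z,Z)=0$ by \eqref{2.7}, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Lemma \ref{l4.2}, we can write $A_r(Z,0)=\sum_{2j+|\alpha|=r}a_{j,\alpha}Z^\alpha$. Let $r\ge1$, and let $Z$ be real with $|Z|\le\sqrt r$. The function
\[
u\mapsto\exp\big(u^{-2}(\Phi-\Phi_0)(uZ,0)\big)
\]
is holomorphic and bounded by $C^r$ for $|u|\le c/\sqrt r$. Its $i$-th Taylor coefficient is therefore at most $C^{r+i}r^{i/2}$. Together with \eqref{1.7} and \eqref{4.3}, this gives $|A_r(Z,0)|\le C^{r+1}r^{r/2}$.

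A polynomial of degree at most $r$ which is bounded by $1$ on the real unit ball has coefficients bounded by $C^r$. Hence, for $2j+|\alpha|=r$,
\[
|a_{j,\alpha}|\le C^{r+1}r^{(r-|\alpha|)/2}=C^{r+1}r^j\le C^{r+1}e^rj! .
\]
So $a_j(x,x_0):=\sum_\alpha a_{j,\alpha}x^\alpha$ is holomorphic in a ball whose radius is independent of $j$ and $x_0$, and it is bounded there by $C^{j+1}j!$.

Next let $k\ge1$ and $|Z|\le\sqrt k$. The function
\[
G(u)=e^{-\Phi(uZ,0)/u^2}\sum_{j<k}u^{2j}a_j(uZ,x_0)
\]
is holomorphic and bounded by $C^{k+1}$ for $|u|\le c/\sqrt k$. By \eqref{4.3}, its Taylor coefficients of order $r<k$ are $\cP_r(Z,0)$. If $t\sqrt k\le c/2$, Cauchy's estimates and \eqref{1.8} give
\[
|K_t(Z,0)-G(t)|\le C^{k+1}(t\sqrt k)^k .
\]
Take $k=\lceil\epsilon p\rceil$ with $\epsilon$ small. We obtain \eqref{1.9} for $x'=x_0$ and $|x|\le\sqrt\epsilon$, uniformly in $x_0$. We now return to the fixed chart, in which \eqref{1.9} keeps its form.

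It remains to prove that $a_j$ is jointly holomorphic. Let $Q$ be a small real cube around $0$, so that $\operatorname{Re}\Phi$ is less than half the constant $c$ of \eqref{1.9} on $Q\times Q$. Then $p^{-n}e^{p\Phi}P_p\sim\sum_ja_jp^{-j}$ uniformly on $Q\times Q$. It follows that $a_j$ is continuous, that $a_j(x,x)=b_j(x)$, and that $a_j(x,x')^*=a_j(x',x)$.

Hence $a_j$ extends holomorphically in either variable, the other being real, to a fixed complex neighborhood of $Q$, with the bound $C^{j+1}j!$. Following Bernstein, expand $a_j$ in products of Chebyshev polynomials on $Q\times Q$. For some $\varrho>1$ independent of $j$, the coefficient of index $(\alpha,\beta)$ is at most
\[
C^{j+1}j!\min\big(\varrho^{-|\alpha|},\varrho^{-|\beta|}\big)\le C^{j+1}j!\,\varrho^{-(|\alpha|+|\beta|)/2}.
\]
The series therefore converges on a fixed complex neighborhood of $Q\times Q$, and its sum is bounded by $C^{j+1}j!$ there.
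\end{proof}

\subsection{The flat torus}\label{s4.2}

We first define the metric on $E$, by a variant of the classical construction of extremal functions in a Denjoy--Carleman class. Put $M_k=k!\,m_k$ and $T(j)=\inf_{k\ge0}M_kj^{-k}\le1$. For $k\ge1$, put $j_k=\lfloor M_k/M_{k-1}\rfloor\ge1$. Set
\[
\sigma_{j}=\sigma_{-j}=\frac{T(j)}8\Big(j^{-2}+\sum_{k:\,j_k=j}2^{-k}\Big)\quad(j\ge1),\qquad
w(x)=1-\sum_{j\ne0}\sigma_je^{2\pi\I jx}.
\]
Then $\sum_j\sigma_j<\frac34$ and $\sum_j\sigma_j|j|^k\le M_k$. So $w\ge\frac14$, and $w$ satisfies \eqref{1.2}. By logarithmic convexity, $T(u)=M_ku^{-k}$ at $u=M_k/M_{k-1}$. Since $T$ is nonincreasing and $u/2\le j_k\le u$,
\begin{equation}\label{4.4}
\sigma_{j_k}\,j_k^k\ge\tfrac18\,4^{-k}M_k .
\end{equation}
On $X=\bR^2/\bZ^2$, with $\omega=dx\wedge dy$, we give $E$ the metric $w(x)$ and its Chern connection. These data are of class $m$.

\begin{proof}[Proof of Theorem \ref{t4}]
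Sections of $L^p$ are functions with $s(x,y+1)=s(x,y)$ and $s(x+1,y)=e^{2\pi\I py}s(x,y)$, and the connection is $d-2\pi\I px\,dy$. For $p$ large, $\operatorname{Ker}D_p=H^0(X,L^p\otimes E)$. This space has the orthogonal basis
\[
\vartheta_a=(2p)^{1/4}\sum_{b\in a+p\bZ}e^{2\pi\I by}e^{-\pi p(x-b/p)^2},\qquad a\in\bZ/p\bZ .
\]
A Gaussian integral gives $\|\vartheta_a\|^2=G_p(a/p)$, where
\[
G_p(u)=1-\sum_{j\neq0}\sigma_je^{-\pi j^2/2p}e^{2\pi\I ju}.
\]
By the geometric series, $1/G_p(u)=\sum_{a\in\bZ}\gamma_ae^{2\pi\I au}$ with
\begin{equation}\label{4.5}
\gamma_a=\sum_{q\ge0}\ \sum_{i_1+\dots+i_q=a}\ \prod_{r=1}^q\sigma_{i_r}e^{-\pi i_r^2/2p}\ \ge0,\qquad\gamma_0\ge1 .
\end{equation}
In a unitary frame of $E$,
\[
P_p\big((0,y),(0,0)\big)=w(0)\sqrt{2p}\sum_{b,i\in\bZ}\frac{e^{2\pi\I by}\,e^{-\pi(b^2+(b+ip)^2)/p}}{G_p(b/p)} .
\]
The terms with $i\ne0$ contribute $O(pe^{-\pi p/2})$. Poisson summation in the terms with $i=0$ gives
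\begin{equation}\label{4.6}
P_p\big((0,y),(0,0)\big)=p\,w(0)\sum_{a,b\in\bZ}\gamma_a\,e^{-\frac{\pi p}2(y+a/p-b)^2}+O(pe^{-\pi p/2}).
\end{equation}

All terms of the last sum are nonnegative. For $0\le y\le\frac12$, the term $a=b=0$ is at least $e^{-\pi py^2/2}\ge e^{-\pi p/8}$, which dominates the error. So for $p$ large, $|P_p|$ is at least $p/8$ times any single term of the sum. The term $a=b=0$ gives the required bound when $py^2\le\Theta_p$.

Suppose $py^2\ge\Theta_p$, and let $j=\lceil\sqrt{p\Theta_p}\,\rceil$. For every $k\ge1$,
\[
\frac{j^k}{M_k}\le\Big(\frac{4e^2\Theta_p}k\Big)^{k/2}\frac{(p/k)^{k/2}}{m_k}\le e^{(2e+1)\Theta_p}.
\]
Since also $\log j\le C\Theta_p$, we get $\sigma_je^{-\pi j^2/2p}\ge e^{-C\Theta_p}$. Let $q=\lfloor py/j\rfloor$, so that $q+1\le2y\sqrt{p/\Theta_p}$ and $|y-qj/p|\le j/p$. By \eqref{4.5}, the term $a=-qj$, $b=0$ is at least
\[
\big(\sigma_je^{-\pi j^2/2p}\big)^qe^{-\pi j^2/2p}\ge e^{-C(q+1)\Theta_p}\ge e^{-2C\sqrt{p\Theta_p}\,y}.
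\]
This proves the second inequality of the theorem.

Finally take $y=0$. Each $\gamma_a$ is bounded by the corresponding Fourier coefficient of the smooth function $1/w$. Hence the terms of \eqref{4.6} with $b\ne0$ contribute $O(p^{-\infty})$. By \eqref{4.5},
\[
B_p(0)=p\,w(0)\int_0^\infty e^{-u/p}\,d\mu(u)+O(p^{-\infty}).
\]
Here $\mu$ is the positive measure which, for each $q\ge0$ and each $(i_1,\dots,i_q)$, places the mass $\sigma_{i_1}\cdots\sigma_{i_q}$ at $\frac\pi2\big(\sum_ri_r^2+(\sum_ri_r)^2\big)$. Its moments are finite, because $\sum_j\sigma_j<1$ and $\sigma_j$ decreases rapidly. Keeping only one term with $q=1$, we obtain, for every $j\ge1$,
\[
(-1)^kb_k(0)=\frac{w(0)}{k!}\int_0^\infty u^kd\mu(u)\ge\frac{\sigma_j(\pi j^2)^k}{4\,k!}.
\]
For $k\ge1$, take $j=j_{2k}$. By \eqref{4.4} and $(2k)!\ge k!^2$, we get $|b_k(0)|\ge\frac1{32}16^{-k}k!\,m_{2k}$. Since $b_0=1$, the proof is complete.
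\end{proof}

\end{document}
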